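\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Tight Quantum Pigeonhole Principle,\\
and Two Protocols from Its Extremal Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum pigeonhole principle (QPHP) of Dvo\v{r}\'ak, Loff and Sherif concerns $p$ unit vectors, each decomposed orthogonally among $h$ holes. In its strongest form, it determines exactly how much two of them must overlap in some hole, given their average overlap at the start. The original proof symmetrizes over all permutations of pigeons and holes and then studies the resulting geometry. We prove the same bound by one application of the Cauchy--Schwarz inequality, and read off its optimality from one inner-product formula.

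That formula also gives short proofs of the two protocol theorems in the same paper. Equality has a two-round $\gamma_2$ protocol in which Alice has $10$ possible messages (previously $11$), and every Boolean function has a three-round, four-bit quantum lab protocol. As a by-product, every Karchmer--Wigderson game on $n$ bits has a $\gamma_2$ protocol with $O(n^3)$ leaves. So the size of these protocols cannot give a super-cubic formula lower bound, which answers a question of those authors.
\end{abstract}

\tableofcontents

\section{Introduction}

One proves the pigeonhole principle by counting the pigeons twice, first one at a time and then hole by hole. When the pigeons are vectors we can still add them up in these two orders. This is enough to prove the quantum pigeonhole principle of Dvo\v{r}\'ak, Loff and Sherif \cite{DLS} with its optimal constant.

That principle, in its quantitative form and including its tightness, is the main theorem we reprove. We then reprove the two protocol theorems of \cite{DLS}. Their no-go theorem, which rests on sum-of-squares degree lower bounds, is not treated here. Our proofs use only elementary linear algebra. Theorem numbers and comparisons refer to the arXiv version of \cite{DLS}.

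\subsubsection*{The Quantum Pigeonhole Principle}

Take $p$ unit vectors $v_i$ whose pairwise inner products average to $\beta$, and write each one as a sum of $h$ orthogonal parts $v_{i,j}$. We regard $v_{i,j}$ as the portion of pigeon $i$ that sits in hole $j$. Theorem 3.3 of \cite{DLS} provides a hole $j$ and pigeons $i\neq i'$ with
\[
 \ip{v_{i,j}}{v_{i',j}}\ \ge\ \frac1{h^2}\left(\beta-\frac{h-1}{p-1}\right),
\]
and shows that the right-hand side cannot be increased. For identical pigeons and $h<p$ the bound is positive, which is the basic QPHP.

The proof in \cite{DLS} passes to a direct sum of $p!\,h!$ permuted copies of the configuration and examines six kinds of inner products there. It then projects onto the span of the new pigeons and applies a claim about equiangular families (``flowers'') to what is left. The proof in Section~\ref{sec:bound} needs none of these steps. It is a single chain of inequalities about the original vectors. For tightness we keep the extremal configuration of \cite{DLS}, but write it in coordinates, so that no existence argument for flowers is required.

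\subsubsection*{Connection with Zero-Error Information Theory and Proof Complexity}

For \emph{identical} pigeons, short arguments were already known, and the idea of adding up the contents of each hole comes from them. Grigoriev, Hirsch and Pasechnik \cite{GHP} square such sums in their semialgebraic proof of the classical principle. Beigi \cite{Bei} uses the corresponding vector sums to bound entanglement-assisted zero-error capacity by the Lov\'asz number. His argument, applied to the graph with $h$ vertices and no edges, already proves the basic QPHP. Our Cauchy--Schwarz step is also the one behind Hayashi's pinching inequality \cite{Hay}.

The dual solution in \cite[Section 3.4]{DLS} is of the same kind. If every pigeon equals $\lambda$, and $s_j$ is the sum of the vectors in hole $j$, it amounts to $\sum_j\|s_j-\lambda\|^2\ge0$. This misses the optimal overlap by a factor of $p/h$. Our proof in effect centers the squares at the mean of the $s_j$ instead of at $\lambda$. Doing so recovers the lost factor and removes the need for a common initial state.

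The formula we use for constructions also has a precedent. For a common initial state, its Gram matrix is the complete-graph case of a matrix of Cubitt et al.~\cite[Section III]{CMR}. What we add is the observation that, once its two arguments are allowed to vary freely, the formula behind the extremal example also produces both protocols.

\subsubsection*{\texorpdfstring{$\gamma_2$}{gamma-2} Communication}

The equality protocol of \cite[Theorem 4.8]{DLS} combines three simplexes, with coefficients found by solving a linear system and then checked against quadratic inequalities. In Section~\ref{sec:gamma} we turn any decomposition of the all-ones matrix into matrices of small $\gamma_2$ norm into a two-round protocol. Equality is the decomposition $J=I+(J-I)$.

Another decomposition solves any Karchmer--Wigderson game with $O(n^3)$ leaves. The bound in \cite{DLS} is about $n^{4.45}$, and the authors ask whether a lower bound on $\gamma_2$ protocols could establish a super-cubic lower bound on formula size. It cannot.

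\subsubsection*{Quantum Lab Protocols}

Theorem 5.1 of \cite{DLS} computes any Boolean function in three rounds and four bits, by listing states of a three-register system. In Section~\ref{sec:lab} we apply our formula twice, first with two holes and then with three. The verification comes down to $\frac12+2\cdot(-\frac14)=0$.

\subsubsection*{Future directions}

Our upper bound leaves open whether $\gamma_2$ protocols can recover H\aa stad's $n^{3-o(1)}$ formula lower bound \cite{Has}. Is there a Karchmer--Wigderson game that needs that many leaves in this model?

\section{Preliminaries}

All Hilbert spaces are real.\footnote{The QPHP in a complex space follows by using the real inner product $\operatorname{Re}\ip{\cdot}{\cdot}$. The conclusion then bounds the real part of the overlap.} We identify $v\in\cH$ with $v\oplus0$ in any larger space $\cH\oplus\cH'$. An \emph{orthogonal decomposition} of $v$ is a list of pairwise orthogonal vectors, possibly zero, with sum $v$. We write $J$ for an all-ones matrix and $\delta$ for the Kronecker delta.

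\subsubsection*{Simplexes}

The \emph{simplex} on orthonormal vectors $e_1,\dots,e_h$ consists of the vectors $r_j=\sqrt h\,\bigl(e_j-\frac1h\sum_t e_t\bigr)$. Expanding gives
\begin{equation}\label{eq:simplex}
 \sum_{j=1}^h r_j=0,\qquad \ip{r_j}{r_{j'}}=h\,\delta_{jj'}-1.
\end{equation}
We write $r^h_1,\dots,r^h_h$ for the simplex on the standard basis of $\R^h$.

\subsubsection*{Splitting a vector}

For $v\in\cH$, $u\in\cK$ and $j\in[h]$, define
\[
 S^h_j(v,u)=\frac1h\bigl(v\oplus(u\otimes r^h_j)\bigr)\ \in\ \cH\oplus(\cK\otimes\R^h).
\]
By \eqref{eq:simplex}, we have $\sum_j S^h_j(v,u)=v$ and
\begin{equation}\label{eq:split}
 \ip{S^h_j(v,u)}{S^h_{j'}(v',u')}=\frac1{h^2}\cdot
 \begin{cases}
  \ip{v}{v'}+(h-1)\ip{u}{u'} & \text{if } j=j',\\
  \ip{v}{v'}-\ip{u}{u'} & \text{if } j\neq j'.
 \end{cases}
\end{equation}
In particular, the vectors $S^h_j(v,u)$ form an orthogonal decomposition of $v$ whenever $\|u\|=\|v\|$.

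\section{The Quantum Pigeonhole Principle}

\begin{theorem}[Quantitative QPHP, {\cite[Theorem 3.3]{DLS}}]\label{thm:qphp}
Let $p\ge2$ and $h\ge1$. Let $v_1,\dots,v_p$ be unit vectors in a Hilbert space, let $v_{i,1},\dots,v_{i,h}$ be an orthogonal decomposition of $v_i$ for each $i$, and put
\[
 \beta=\frac1{p(p-1)}\sum_{i\neq i'}\ip{v_i}{v_{i'}}.
\]
Then there are $j\in[h]$ and $i\neq i'$ in $[p]$ such that
\begin{equation}\label{eq:qphp}
 \ip{v_{i,j}}{v_{i',j}}\ \ge\ \frac1{h^2}\left(\beta-\frac{h-1}{p-1}\right).
\end{equation}
Moreover, for all $p\ge2$, $h\ge1$ and $\beta\in[-\frac1{p-1},1]$, there is such a family, in finite dimension, in which \eqref{eq:qphp} is an equality for all $j$ and all $i\neq i'$.
\end{theorem}

The interval contains every value that $\beta$ can take, since $p+p(p-1)\beta=\|\sum_i v_i\|^2$ lies in $[0,p^2]$. (Tightness is stated in \cite{DLS} for $\beta\ge0$ and $p\ge h$.)

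\subsection{A Proof Using the Cauchy--Schwarz Inequality}\label{sec:bound}

\begin{proof}[Proof of the bound]
Let $\mu$ be the maximum of $\ip{v_{i,j}}{v_{i',j}}$ over all $j$ and $i\neq i'$. Adding up the pigeons hole by hole,
\[
 p+p(p-1)\beta
 =\Bigl\|\sum_{j=1}^h\sum_{i=1}^p v_{i,j}\Bigr\|^2
 \le h\sum_{j=1}^h\Bigl\|\sum_{i=1}^p v_{i,j}\Bigr\|^2
 \le h\bigl(p+hp(p-1)\mu\bigr).
\]
The first inequality is Cauchy--Schwarz. For the second, expand the squares: the terms $\|v_{i,j}\|^2$ sum to $p$ by Pythagoras, and each of the other $hp(p-1)$ terms is at most $\mu$. Solving for $\mu$ gives \eqref{eq:qphp}.
\end{proof}

\subsection{A Tight Example}

\begin{proof}[Proof of tightness]
The unit vectors $u_i=r^p_i/\sqrt{p-1}$ have pairwise inner product $-\frac1{p-1}$. So the unit vectors $v_i=\sqrt t\oplus\sqrt{1-t}\,u_i$ have pairwise inner product $t-\frac{1-t}{p-1}$, which equals $\beta$ for some $t\in[0,1]$. Put $v_{i,j}=S^h_j(v_i,u_i)$. These are orthogonal decompositions because $\|u_i\|=\|v_i\|$, and the first case of \eqref{eq:split} is exactly \eqref{eq:qphp} with equality.
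\end{proof}

This completes the proof of Theorem~\ref{thm:qphp}.

\section{\texorpdfstring{$\gamma_2$}{gamma-2} Communication}\label{sec:gamma}

\subsection{Definition of the Model}\label{sec:gammadef}

Alice's input $x$ and Bob's input $y$ range over finite sets $\cX$ and $\cY$. A \emph{protocol structure} is a rooted tree in which each internal node belongs to a player and each leaf is labeled with an output. A \emph{$\gamma_2$ protocol} attaches vectors $\alpha_t(x)$ and $\beta_t(y)$ to each node $t$, subject to the following.

\begin{description}
\item[Root constraints.] All the vectors at the root are one and the same unit vector.
\item[Node constraints.] If $t$ belongs to Alice and has children $t1,\dots,th$, then $\alpha_{t1}(x),\dots,\alpha_{th}(x)$ is an orthogonal decomposition of $\alpha_t(x)$, and $\beta_{tj}(y)=\beta_t(y)$ for all $j$. At Bob's nodes the roles are exchanged.
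\item[Computational constraints.] At a leaf $\ell$, we have $\ip{\alpha_\ell(x)}{\beta_\ell(y)}=0$ whenever the label of $\ell$ is not a correct output for $(x,y)$.
\end{description}

A node with $h$ children can be replaced by a binary tree of depth $\lceil\log_2h\rceil$, in which the speaker's vector at a new node is the sum of the vectors at its children. In our protocols the output is always the last message. They therefore also fit the binary convention of \cite{DLS}, where the output is read from the final bits. Padding the last message with zero vectors to a power of two at most doubles the number of leaves.

For an $\cX\times\cY$ matrix $M$, the norm $\gamma_2(M)$ is the least $g$ for which $M[x,y]=\ip{a(x)}{b(y)}$ with all $\|a(x)\|\le g$ and all $\|b(y)\|\le1$; see \cite{LMSS}.

\subsection{Protocols from Matrix Decompositions}

Let $\cT_{h,k}$ be the structure in which Alice sends one of $h$ messages and Bob answers with one of $k$ outputs.

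\begin{lemma}\label{lem:gamma}
Let $M_1,\dots,M_k$ and $N$ be $\cX\times\cY$ matrices with $\sum_zM_z=J$. Let $h\ge2$ be an integer with
\[
 h\ \ge\ 1+k\sum_{z=1}^k\gamma_2(M_z-N)^2.
\]
Then there are vectors obeying the root and node constraints of $\cT_{h,k}$ such that, at every leaf $mz$,
\[
 \ip{\alpha_{mz}(x)}{\beta_{mz}(y)}=M_z[x,y]/h.
\]
\end{lemma}

\begin{proof}
Factor $(M_z-N)[x,y]=\ip{a_z(x)}{b_z(y)}$ as in the definition of $\gamma_2$, using mutually orthogonal spaces for different $z$. The vector $a(x)=\sqrt k\sum_za_z(x)$ satisfies $\|a(x)\|^2\le h-1$ and $\ip{a(x)}{b_z(y)}=\sqrt k\,(M_z-N)[x,y]$. Give each $a(x)$ and each $b_z(y)$ a new coordinate of its own, so that $\|a(x)\|^2=h-1$ and $b_1(y),\dots,b_k(y)$ are orthonormal. This preserves $\ip{a(x)}{b_z(y)}$.

Let $c_1(y),\dots,c_k(y)$ be the simplex on $b_1(y),\dots,b_k(y)$. Then
\[
 \ip{a(x)}{c_z(y)}=k(M_z-N)[x,y]-\sum_t(M_t-N)[x,y]=kM_z[x,y]-1.
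\]
Take $1\in\R$ as the root vector, let $\rho_m$ be the unit vector $r^h_m/\sqrt{h-1}$, and set
\[
 \alpha_m(x)=\frac1h\bigl(1\oplus(a(x)\otimes\rho_m)\bigr),\qquad
 \beta_{mz}(y)=\frac1k\bigl(1\oplus(c_z(y)\otimes\rho_m)\bigr).
\]
The remaining vectors are inherited: $\beta_m(y)=1$ and $\alpha_{mz}(x)=\alpha_m(x)$. Alice's vectors are $S^h_m(1,a(x)/\sqrt{h-1})$, so they decompose the root vector orthogonally. For each $m$, Bob's vectors do so too, by \eqref{eq:simplex}. Finally,
\[
 \ip{\alpha_{mz}(x)}{\beta_{mz}(y)}=\frac{1+(kM_z[x,y]-1)}{hk}=\frac{M_z[x,y]}h.\qedhere
\]
\end{proof}

The computational constraints thus hold as soon as each $M_z$ vanishes wherever $z$ is an incorrect output.

\subsection{Upper Bounds for Equality and Karchmer--Wigderson Games}

\begin{theorem}
For all $h\ge10$ and $d\ge1$, equality on $[d]\times[d]$ has a $\gamma_2$ protocol with structure $\cT_{h,2}$.
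\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:gamma} with $I$ for the output ``equal'', $J-I$ for ``different'', and $N=J/2$. The two differences are $\pm(I-J/2)$. The factorization
\[
 (I-J/2)[x,y]=\ip{e_x\oplus\tfrac1{\sqrt2}}{e_y\oplus\tfrac{-1}{\sqrt2}}
\]
shows that each has $\gamma_2$ norm at most $3/2$, and $1+2\cdot2\cdot(3/2)^2=10$.
\end{proof}

In the Karchmer--Wigderson game of a non-constant $f:\{0,1\}^n\to\{0,1\}$, the inputs are $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$, and an output $z\in[n]$ is correct if $x_z\neq y_z$.

\begin{theorem}
Every such game has a $\gamma_2$ protocol with structure $\cT_{n^2+1,\,n}$. This structure has $n^3+n$ leaves, and depth $3\log_2n+O(1)$ when made binary.
\end{theorem}

\begin{proof}
Let $M_z[x,y]$ be $1$ if $z$ is the first position where $x$ and $y$ differ, and $0$ otherwise. These matrices sum to $J$, since $x\neq y$. The entry $M_z[x,y]$ is the inner product of the standard basis vectors indexed by the strings $x_1\cdots x_z$ and $y_1\cdots y_{z-1}(1-y_z)$, so $\gamma_2(M_z)\le1$. Use Lemma~\ref{lem:gamma} with $k=n$ and $N=0$.
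\end{proof}

\section{Quantum Lab Protocols}\label{sec:lab}

\subsection{Definition of the Model}

A \emph{quantum lab protocol} attaches a vector $\psi_t(x,y)$ to each node $t$ of a protocol structure, subject to the following.

\begin{description}
\item[Root constraints.] All the vectors at the root equal one unit vector $\psi$.
\item[Node constraints.] At an internal node, $\psi_t(x,y)=\sum_j\psi_{tj}(x,y)$. For distinct children $tj$ and $tj'$ and all inputs, we require $\psi_{tj}(x,y)\perp\psi_{tj'}(x,y')$ if $t$ belongs to Alice, and $\psi_{tj}(x,y)\perp\psi_{tj'}(x',y)$ if $t$ belongs to Bob.
\item[Computational constraints.] At a leaf $\ell$, we have $\psi_\ell(x,y)=0$ whenever the label of $\ell$ is not a correct output for $(x,y)$.
\end{description}

The node constraints say that the speaker performs a projective measurement which does not depend on the other player's input. Nodes with more than two children are made binary by taking sums, as in Section~\ref{sec:gammadef}.

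\subsection{Model Collapse by Splitting Twice}

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{DLS}}]
Every $f:\cX\times\cY\to\{0,1\}$ has a quantum lab protocol with three measurements, made by Bob, Alice and Bob, with $2$, $3$ and $2$ outcomes. In particular, three rounds and four bits suffice.
\end{theorem}

\begin{proof}
Take orthonormal vectors $e_x,e_y$ indexed by the disjoint union of $\cX$ and $\cY$, and put $u(x,y)=\frac12\bigl(e_x+(-1)^{f(x,y)}e_y\bigr)$. For $b\in[2]$, $j\in[3]$ and output $z\in\{0,1\}$, define
\begin{align*}
 \psi_b(x,y)&=S^2_b(\psi,e_y),\\
 \psi_{bj}(x,y)&=S^3_j\bigl(\psi_b(x,y),u(x,y)\bigr),\\
 \psi_{bjz}(x,y)&=\delta_{z,f(x,y)}\,\psi_{bj}(x,y).
\end{align*}
Each vector is the sum of its children, and the computational constraints hold. It remains to check orthogonality, which in each round follows from \eqref{eq:split}.

In Bob's first round it holds because $\|e_y\|=\|\psi\|$. After that round,
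\[
 \ip{\psi_b(x,y)}{\psi_b(x',y')}=\tfrac14(1+\delta_{yy'}).
\]
In Alice's round it holds because $\ip{u(x,y)}{u(x,y')}$ is also $\frac14(1+\delta_{yy'})$.

In Bob's last round we need $\psi_{bj}(x,y)\perp\psi_{bj}(x',y)$ whenever $f(x,y)\neq f(x',y)$. In this case $x\neq x'$ and $\ip{u(x,y)}{u(x',y)}=-\frac14$, so
\[
 \ip{\psi_{bj}(x,y)}{\psi_{bj}(x',y)}=\tfrac19\bigl(\tfrac12+2\cdot(-\tfrac14)\bigr)=0.\qedhere
\]
\end{proof}

\end{document}
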